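\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\into}{\int_\Omega}
\newcommand{\intq}{\iint_{Q_T}}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}

\begin{document}

\title[Mean field games under a sharp invariance condition]{Mean field games under a sharp invariance condition for the state space}
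\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study second order mean field games in an arbitrary open set, without boundary conditions. We give a necessary and sufficient condition for well-posedness among bounded solutions. It consists of one Lyapunov inequality, and it says that no control of finite cost drives mass out of the domain. It is strictly weaker than the invariance condition of Porretta and Ricciardi, and it admits coercive Hamiltonians and local final costs. Under the same condition we treat nondecreasing local couplings of arbitrary growth, provided that one reference flow has finite energy. We construct an equilibrium and show that its density and its feedback are unique. If the Hamiltonian is quadratic in the metric of the diffusion, the system has exactly one weak solution of finite energy.
\end{abstract}

\maketitle

\section{Introduction}

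Mean field games, which go back to Lasry and Lions \cite{LL} and to Huang, Malham\'e and Caines \cite{HMC}, model the equilibria of a continuum of identical agents. If each agent controls the drift of a diffusion in an open set $\Omega\subseteq\R^N$, the value function $u$ and the density $m$ of the population solve
\begin{equation}\label{mfg}
\begin{cases}
-\partial_tu-\tr(a(x)D^2u)+H(t,x,Du)=F[m] &\text{in }(0,T)\times\Omega,\\
\partial_tm-\sum_{i,j}\partial^2_{ij}(a_{ij}(x)m)-\dive(mH_p(t,x,Du))=0 &\text{in }(0,T)\times\Omega,\\
m(0)=m_0,\qquad u(T)=G[m(T)] &\text{in }\Omega.
\end{cases}
\end{equation}
In many models the state is a stock or a vector of proportions, and it is the dynamics itself that keeps it in $\Omega$. One then expects \eqref{mfg} to be well posed with no boundary condition.

Porretta and Ricciardi \cite{PR} proved this for bounded $C^2$ domains and for some nonsmooth ones. Writing $d$ for the distance to $\partial\Omega$, they assume that near the boundary
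\begin{equation}\label{PR}
\tr(aD^2d)-H_p(t,x,p)\cdot Dd\ \ge\ \frac{aDd\cdot Dd}{d}-Cd\qquad\text{for all }p\in\R^N .
\end{equation}
Their main theorem gives a solution when $F$ is bounded in $L^\infty$ and $G$ is bounded in $W^{1,\infty}$, and uniqueness when $F$ and $G$ are monotone. Condition \eqref{PR} is also the basis of the later work of Zitridis \cite{Z} on the master equation and of Graber and Rosengartner \cite{GR} on games of controls.

This theory has two limitations. First, \eqref{PR} makes $\Omega$ invariant for every control, whatever its cost. It bounds $H_p\cdot Dd$ from above, so $H$ grows at most linearly in the direction $Dd$. Thus it excludes all superlinear Hamiltonians, such as $\frac12ap\cdot p-b\cdot p$, however strongly $b$ points inwards. Second, the bounds on the couplings exclude $F[m]=m^q$, and local final costs are allowed only when $H$ is Lipschitz in $p$.

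We replace \eqref{PR} by the requirement that some function $V\ge0$, tending to $+\infty$ at the boundary, satisfy
\begin{equation}\label{Iintro}
\partial_tV+\tr(aD^2V)+H(t,x,-DV)\le C .
\end{equation}
If \eqref{PR} holds, one can take $V=-\log d$, up to a constant. Our results, stated precisely in Section \ref{sec-prel}, are the following. The open set $\Omega$ need not be bounded or regular.
\begin{itemize}
\item[(a)] Condition \eqref{Iintro} is \emph{necessary and sufficient} for \eqref{mfg} to have a unique bounded solution for all bounded costs independent of $m$. It is also equivalent to conservation of mass for all controls of finite cost.
\item[(b)] Under \eqref{Iintro}, system \eqref{mfg} has a solution for bounded couplings, which is unique if they are monotone. The final cost may be local and merely measurable in $x$. This contains the main theorem of \cite{PR}.
\item[(c)] Under \eqref{Iintro}, an equilibrium exists for nondecreasing local couplings $f(t,x,m)$ and $g(x,m(T))$ of arbitrary growth, provided that one reference flow has finite energy. Its density and its feedback are unique.
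\item[(d)] If moreover $H$ is comparable to $ap\cdot p$, up to a drift term, then the pair $(u,m)$ is unique among all weak solutions of finite energy. Without such an assumption $u$ need not be unique.
\end{itemize}
Among the consequences is the well-posedness of the Wright--Fisher game on the simplex with a quadratic cost and couplings such as $e^m$. As in \cite{PR}, we assume throughout that $a$ is elliptic inside $\Omega$ and that $H$ is convex, with locally at most quadratic growth.

The closest results to (c) and (d) are those of Porretta \cite{P15,P17} on weak solutions with local couplings. They concern nondegenerate diffusions on the torus, in bounded domains with boundary conditions, and in $\R^N$. Degenerate diffusions on the torus are treated in \cite{CGPT}, with couplings of power growth and with $u$ a subsolution. Lyapunov functions are used in \cite{SS} to obtain existence for games with unbounded coefficients. For linear operators, \eqref{Iintro} is Khas'minskii's test for non-explosion \cite{Kh}. Its equivalence with Liouville properties for nonlinear elliptic operators is due to Mari and Valtorta \cite{MV} and to Mari and Pessoa \cite{MP}, and our proof of necessity is a parabolic version of their idea. We also borrow the blow-up barrier of \cite{PR}, the use of convexity in comparison arguments (see e.g.\ \cite{BaP,DL}), the exponential changes of unknown of Boccardo, Murat and Puel \cite{BMP}, and the duality approach to Fokker--Planck equations with square integrable drift \cite{P15,BKRS}.

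Section \ref{sec-prel} contains the assumptions, the statements and the examples. The two equations are studied separately in Sections \ref{sec-hjb} and \ref{sec-fp}. We prove (a) and (b) in Section \ref{sec-mfg}, and (c) and (d) in Section \ref{sec-unb}. Three technical lemmas are proved in the Appendix.

\section{Preliminaries: assumptions and examples}\label{sec-prel}

Let $\Omega\subseteq\R^N$ be open and let $Q_T=(0,T)\times\Omega$. We fix smooth open sets $\Omega_j\Subset\Omega_{j+1}$ whose union is $\Omega$. For functions on $Q_T$, the words ``locally'' and ``loc'' refer to the sets $[0,T]\times K$ with $K\subset\Omega$ compact. We write $\cP\subset L^1(\Omega)$ for the set of probability densities and $\cK=C([0,T];\cP)$. We always take $m_0\in\cP$. The following consequence of the Egorov and Dunford--Pettis theorems will be used often:
\begin{equation}\label{W}
\rho_n\rightharpoonup\rho\ \text{ weakly in }L^1,\quad \phi_n\to\phi\ \text{ a.e.\ and boundedly}\quad\Longrightarrow\quad\int\phi_n\rho_n\to\int\phi\rho .
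\end{equation}

\subsection{Standing assumptions}
The matrix $a(x)$ is symmetric, positive definite and locally Lipschitz in $\Omega$. We set $|p|_a^2=ap\cdot p$, $\tilde b_j=\sum_i\partial_ia_{ij}$ and
\[
Av=\tr(aD^2v)=\dive(aDv)-\tilde b\cdot Dv,\qquad P=-\partial_t-A,\qquad \cL_\beta=\partial_t+A+\beta\cdot D .
\]
The Hamiltonian is measurable in $(t,x)$, convex and $C^1$ in $p$. As in \cite{PR}, we assume that $H(\cdot,\cdot,0)\in L^\infty(Q_T)$ and that, for each compact $K\subset\Omega$,
\[
|H_p(t,x,p)|\le C_K(1+|p|)\qquad\text{for }x\in K .
\]
Moving $H(t,x,0)$ into the running cost, we may and do assume that $H(t,x,0)=0$. We usually omit the variables $(t,x)$. Define
\[
L(\alpha)=\sup_p\{-\alpha\cdot p-H(p)\}\in[0,\infty],\qquad \cR(\alpha,p)=H(p)+\alpha\cdot p+L(\alpha)\ge0 .
\]
Then $\cR(\alpha,p)=0$ if and only if $\alpha=-H_p(p)$. For $x\in K$, with different constants,
\begin{equation}\label{growth}
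-C_K|p|\le H(p)\le C_K(|p|+|p|^2),\qquad |\alpha|^2\le C_K(1+L(\alpha)).
\end{equation}

For a time interval $I$, let $\cW(I)$ be the class of functions $v$ such that $v$ and $Dv$ are continuous on $I\times\Omega$ and, on compact subsets of $I\times\Omega$, $\partial_tv$ and $D^2v$ are in $L^2$ and $Pv$ is bounded. This class is stable under products and under composition with $C^2$ functions. The \emph{invariance condition} is
\begin{equation}\label{I}\tag{I}
\begin{gathered}
\text{there is $V\in\cW([0,T])$, $V\ge0$, with compact sublevel sets in $[0,T]\times\Omega$,}\\
\text{such that}\quad\partial_tV+AV+H(t,x,-DV)\le C\quad\text{a.e.\ in }Q_T .
\end{gathered}
\end{equation}
After adding $C(T-t)$ to $V$, we always take $C=0$.

\subsection{Statement of the main results}
We begin with the notions of solution.

\begin{defn}
Let $F\in L^1_\loc(Q_T)$ and $G\in L^1_\loc(\Omega)$. A \emph{weak solution} of
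\begin{equation}\label{hjb}
Pu+H(Du)=F\quad\text{in }Q_T,\qquad u(T)=G,
\end{equation}
is a function $u\in C([0,T];L^1_\loc(\Omega))$ with $Du,H(Du)\in L^1_\loc(Q_T)$ which satisfies the equation in distributions and has $u(T)=G$. It is a \emph{bounded solution} if moreover $u\in L^\infty(Q_T)$ and $Du\in L^2_\loc(Q_T)$.
\end{defn}

\begin{defn}
Let $s\in[0,T)$. A \emph{flow} on $[s,T)$ is a pair $(m,\beta)$ with the following properties. For each $t\in[s,T)$, the function $m(t)\in L^1(\Omega)$ is nonnegative and $\into m(t)\le\into m(s)$. The vector field $\beta$ is measurable, $m\beta$ is integrable on compact subsets of $[s,T)\times\Omega$, and
\begin{equation}\label{fp}
\into\phi(t)m(t)-\into\phi(s)m(s)=\int_s^t\!\!\into(\cL_\beta\phi)\,m\qquad\forall t\in(s,T),\ \forall\phi\in C_c^\infty([s,T)\times\Omega).
\end{equation}
Its \emph{action} is $\cA(m,\beta)=\int_s^T\!\into L(\beta)m$. A flow \emph{from $m_0$} is one with $s=0$ and $m(0)=m_0$.
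\end{defn}

\begin{defn}
Given $F\in L^\infty(Q_T)$ and $G\in L^\infty(\Omega)$, a \emph{bounded solution with costs $(F,G)$} is a pair $(u,m)$ such that $u$ is a bounded solution of \eqref{hjb} and $(m,-H_p(Du))$ is a flow from $m_0$. A \emph{bounded solution of \eqref{mfg}} is a pair $(u,m)$, with $m\in\cK$, which is a bounded solution with costs $(F[m],G[m(T)])$.
\end{defn}

In the setting of \cite{PR} this is the notion used there; see Remark \ref{rem-PR}. The first theorem shows that \eqref{I} cannot be weakened.

\begin{thm}\label{teo1}
The following statements are equivalent.
\begin{itemize}
\item[(i)] Condition \eqref{I} holds.
\item[(ii)] The only bounded solution of \eqref{hjb} with $F=0$ and $G=0$ is $u=0$.
\item[(iii)] For all $m_0\in\cP$, $F\in L^\infty(Q_T)$ and $G\in L^\infty(\Omega)$, there is exactly one bounded solution $(u,m)$ with costs $(F,G)$.
\item[(iv)] For every $s\in[0,T)$, every flow on $[s,T)$ of finite action has constant mass and extends to an element of $C([s,T];L^1(\Omega))$.
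\end{itemize}
\end{thm}

The second theorem concerns bounded couplings. We assume:
\begin{itemize}
\item[(F)] The map $F:\cK\to L^\infty(Q_T)$ has bounded range and is continuous into $L^1_\loc(Q_T)$.
\item[(G)] $G[\rho]=G_0[\rho]+g(\cdot,\rho(\cdot))$. The map $G_0:\cP\to L^\infty(\Omega)$ has bounded range and, as a map into $L^1_\loc(\Omega)$, it is continuous with relatively compact range. The function $g(x,r)\ge0$ is bounded, measurable in $x$, and continuous and nondecreasing in $r$.
\end{itemize}
The couplings of \cite{PR} satisfy these assumptions with $g=0$.

\begin{thm}\label{teo2}
Assume \eqref{I}, {\rm(F)} and {\rm(G)}. Then \eqref{mfg} has a bounded solution. The solution is unique if, for all $m,m'\in\cK$ and $\rho,\rho'\in\cP$,
\[
\intq(F[m]-F[m'])(m-m')\ge0,\qquad\into(G[\rho]-G[\rho'])(\rho-\rho')\ge0 .
\]
\end{thm}

The third theorem concerns the local couplings $F[m]=f(t,x,m(t,x))$ and $G[\rho]=g(x,\rho(x))$. Here $f$ and $g$ are continuous and nondecreasing in the last variable, and locally integrable in the other variables for each value of the last one. We take $f,g\ge0$; couplings bounded from below reduce to this case by adding constants. No growth condition is imposed. A flow $(\mu,\alpha)$ on $[0,T)$ has \emph{finite energy} if
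\[
\cA(\mu,\alpha)+\intq f(\mu)\mu+\into g(\mu(T))\mu(T)<\infty .
\]
Under \eqref{I}, $\mu(T)$ is defined by Theorem \ref{teo1}(iv). We assume that there is one good reference flow:
\begin{itemize}
\item[(E)] There is a flow $(\bar m,\bar\beta)$ on $[0,T)$ of finite action such that $\bar m(0)\ge m_0$, the functions $\bar\beta$ and $1/\bar m$ are locally bounded, and
$\intq f(2\bar m)\bar m+\into g(2\bar m(T))\bar m(T)<\infty$.
\end{itemize}

\begin{defn}
A \emph{finite energy solution} of \eqref{mfg} is a pair $(u,m)$ such that $(m,\beta)$, with $\beta=-H_p(Du)$, is a flow from $m_0$ of finite energy, and $u\ge0$ is a weak solution of \eqref{hjb} with $F=f(m)$ and $G=g(m(T))$. Put $J(\mu,\alpha)=\cA(\mu,\alpha)+\intq F\mu+\into G\mu(T)$. The solution is an \emph{equilibrium} if
\begin{equation}\label{equil}
J(m,\beta)+\intq\cR(\alpha,Du)\,\mu\le J(\mu,\alpha)
\end{equation}
for every flow $(\mu,\alpha)$ from $m_0$ of finite energy.
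\end{defn}

This is the usual verification inequality. It implies that no deviation of finite energy lowers the cost. We shall also consider the following condition: there are $\delta,\Lambda>0$ and a locally bounded field $b(t,x)$ such that
\begin{equation}\label{Q}\tag{Q}
\delta|p|_a^2-\Lambda\le H(t,x,p)+b(t,x)\cdot p\le\Lambda(1+|p|_a^2).
\end{equation}

\begin{thm}\label{teo3}
Let $f,g$ be as above, and assume \eqref{I} and {\rm(E)}.
\begin{itemize}
\item[(i)] System \eqref{mfg} has a finite energy solution which is an equilibrium.
\item[(ii)] Any two equilibria have the same density $m$, and the same feedback $-H_p(Du)$ a.e.\ in $\{m>0\}$.
\item[(iii)] If \eqref{Q} holds, then \eqref{mfg} has exactly one finite energy solution $(u,m)$.
\end{itemize}
\end{thm}

\subsection{Probabilistic interpretation and examples}
Formally, a flow is the law of the solution of $dX_t=\beta\,dt+\sqrt{2a}\,dB_t$, killed when it leaves $\Omega$, and its action is the expected cost of the control. By Theorem \ref{teo1}(iv), condition \eqref{I} means that leaving $\Omega$ is either impossible or infinitely expensive. Condition \eqref{PR} requires it to be impossible.

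\medskip\noindent{\bf Example 1} {\it (the condition of Porretta and Ricciardi)}.
Assume \eqref{PR}, with $d$ extended to a positive $C^2$ function in $\Omega$, and let $V=\log(\sup d)-\log d$. By convexity $H(p)\le H_p(p)\cdot p$. Hence, near the boundary,
\[
AV+H(-DV)\le-\frac{Ad-H_p(Dd/d)\cdot Dd}{d}+\frac{|Dd|_a^2}{d^2}\le C .
\]
Away from the boundary the left side is bounded, so \eqref{I} holds. The same computation applies to the defining functions used for nonsmooth domains in \cite[Section 7]{PR}.

\medskip\noindent{\bf Example 2} {\it (invariance of the uncontrolled dynamics only)}.
Assume the upper bound in \eqref{Q}. Suppose that $0\le V_0\in C^2(\Omega)$ has compact sublevel sets and that $AV_0+b\cdot DV_0\le C(1+V_0)$. For $V=\Lambda^{-1}\log(1+V_0)$ we have
\[
AV+H(-DV)\le AV+b\cdot DV+\Lambda|DV|_a^2+\Lambda=\frac{AV_0+b\cdot DV_0}{\Lambda(1+V_0)}+\Lambda ,
\]
so \eqref{I} holds. This covers, for instance, $a=I$ and $H=|p|^q-k\,Dd\cdot p/d$ in a bounded $C^2$ domain, with $1<q\le2$ and $k>1$. Condition \eqref{PR} fails in this case.

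\medskip\noindent{\bf Example 3} {\it (the Wright--Fisher game)}.
Put $x_0=1-\sum_{i=1}^Nx_i$ and $\Omega=\{x_i>0,\ 0\le i\le N\}$. Given $\theta_0,\dots,\theta_N\ge1$ with sum $\bar\theta$, let
\[
a_{ij}=x_i(\delta_{ij}-x_j),\qquad b_i=\theta_i-\bar\theta x_i,\qquad H=\tfrac12|p|_a^2-b\cdot p .
\]
Condition \eqref{Q} holds. Since $(A+b\cdot D)\log x_i=(\theta_i-1)/x_i+1-\bar\theta$ for $0\le i\le N$, Example 2 applies with $V_0=-\sum_i\log x_i$. The bounded function $\pi=\prod_ix_i^{\theta_i-1}$ satisfies $\sum_j\partial_j(a_{ij}\pi)=b_i\pi$, so $(C\pi,b)$ is a stationary flow of zero action. Therefore, if $m_0\le C\pi$, Theorem \ref{teo3}(iii) applies to all continuous nondecreasing functions $f(m)$ and $g(m)$.

\medskip\noindent{\bf Example 4} {\it (a general case of {\rm(E)})}.
Let $\Omega$ and $m_0$ be bounded, and let $f(\cdot,\cdot,r)\in L^1(Q_T)$ and $g(\cdot,r)\in L^1(\Omega)$ for all $r$. Suppose that $\bar\beta=-H_p(t,x,0)$ satisfies $\dive(\tilde b-\bar\beta)\le C$ in distributions. Let $\bar m$ be the flow with drift $\bar\beta$ and constant initial datum $\|m_0\|_\infty$ constructed in Section \ref{sub-ex}. The maximum principle gives $\bar m\le e^{Ct}\|m_0\|_\infty$, and $1/\bar m$ is locally bounded by Harnack's inequality. Since $L(\bar\beta)=0$, (E) holds, whatever the growth of $f$ and $g$.

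\medskip\noindent{\bf Example 5} {\it (non-uniqueness of $u$ without \eqref{Q})}.
Let $\Omega=(0,\infty)$, $a=1$, $H=-2p/x$ and $f=g=0$. Then \eqref{I} holds with $V=x^{-1}+x^2$. Both $u=0$ and $u=x^{-1}\operatorname{erfc}\big(x/(2\sqrt{T-t})\big)$ are nonnegative weak solutions of \eqref{hjb}. They give two equilibria with the same density. So Theorem \ref{teo3}(ii) cannot include the uniqueness of $u$.

\section{The Hamilton--Jacobi--Bellman equation}\label{sec-hjb}

\subsection{Existence of solutions and local estimates}
We use three known facts. They are local, and involve neither $\partial\Omega$ nor \eqref{I}.

\begin{itemize}
\item[(L1)] \emph{Regularity} \cite[Chapters IV and V]{LSU}. If $F$ is bounded, every bounded solution of \eqref{hjb} belongs to $\cW([0,T))$. On compact subsets of $[0,T)\times\Omega$, the H\"older norms of $u$ and $Du$ and the $L^2$ norms of $\partial_tu$ and $D^2u$ are controlled by bounds for $u$ and $F$ in a neighbourhood. Where $G$ is smooth the same holds up to $t=T$, with constants that also depend on $G$ in that neighbourhood.
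\item[(L2)] \emph{Existence and compactness} (\cite{BMP}, \cite[Section 3.1]{PR}). If $F$ and $G$ are bounded, \eqref{hjb} has a bounded solution. Let $u_n$ be uniformly bounded solutions, in $Q_T$ or in $(0,T)\times\Omega_n$, with uniformly bounded data such that $F_n\rightharpoonup F$ weakly-$*$ and $G_n\to G$ a.e. Then a subsequence converges to a bounded solution of \eqref{hjb}.
\item[(L3)] \emph{Linear theory} (\cite[Chapter IV]{LSU}, \cite{BP,BDGO}). Given a compact $K\subset\Omega$, let $\tilde a$ be a bounded, Lipschitz, uniformly elliptic symmetric matrix on $\R^N$ equal to $a$ near $K$. The operator $\dive(\tilde aD\cdot)$ generates a strongly continuous contraction semigroup $S_t$ on $L^1(\R^N)$, whose kernel is symmetric, continuous, and has Gaussian bounds. Let $v\in L^1(0,T;W^{1,1}(\R^N))$, supported in $[0,T]\times K$, be a weak solution of $-\partial_tv-\dive(\tilde aDv)=h$, $v(T)=v_T$, with $h,v_T\in L^1$. Then $v$ is given by Duhamel's formula and belongs to $C([0,T];L^1)$. If $(h,v_T)$ stays in a bounded subset of $L^1$, then $v$ stays in a compact subset of $L^1(0,T;W^{1,1})$.
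\end{itemize}

\subsection{Uniqueness of solutions}
The next estimate will serve for both bounded and unbounded data.

\begin{lem}\label{lem-comp}
Assume \eqref{I}. Let $u,v\in C([0,T];L^1_\loc(\Omega))$ satisfy $Du,Dv\in L^2_\loc$ and $Pu,Pv\in L^1_\loc$. Suppose that $u\le M$, $v\ge0$ and
\[
Pu+H(Du)\le F_1,\quad u(T)\le G_1,\qquad Pv+H(Dv)\ge F_2,\quad v(T)\ge G_2,
\]
where $M\ge0$ and the data $F_i,G_i$ are nonnegative and locally integrable. For $\lambda\in(0,\frac12)$ put $y=(1-2\lambda)u-\lambda V-v$. There are a compact $K\subset\Omega$ and a constant $C$, which depend on $\lambda$ and $M$ but not otherwise on $u,v,F_i,G_i$, such that
\[
\sup_t\into(y^+(t))^2\le C\int_0^T\!\!\int_K(F_1-F_2)^++C\int_K(G_1-G_2)^+ .
\]
\end{lem}

\begin{proof}
Since $y\le M-\lambda V$, the function $y^+$ is bounded by $M$ and is supported in a fixed set $[0,T]\times K$. From $Dv=(1-2\lambda)Du+\lambda(-DV)+\lambda(-Dy/\lambda)$ and convexity,
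\[
H(Dv)\le(1-2\lambda)H(Du)+\lambda H(-DV)+\lambda H(-Dy/\lambda).
\]
Condition \eqref{I} reads $P(-V)+H(-DV)\le0$. Hence, in $(0,T)\times K$,
\[
Py\le(F_1-F_2)^++\lambda H(-Dy/\lambda)\le(F_1-F_2)^++C(|Dy|+|Dy|^2).
\]
Apply the chain rule (Lemma \ref{lem-chain}) with $\Theta(r)=\gamma^{-1}(e^{\gamma r^+}-1)-r^+$ and integrate over $\Omega$. This gives
\[
-\frac d{dt}\into\Theta(y)+\gamma\int_{\{y>0\}}e^{\gamma y}|Dy|_a^2\le\into\Theta'(y)\big[(F_1-F_2)^++C|Dy|+C|Dy|^2\big].
\]
We use $\Theta'(y)|Dy|\le\Theta'(y)^2+|Dy^+|^2$ and fix $\gamma$ so large that all gradient terms are absorbed by the left side. For $r\le M$ we have $\Theta'(r)\le C$, $\Theta'(r)^2\le C\Theta(r)$ and $\frac\gamma2(r^+)^2\le\Theta(r)\le Cr^+$. Since $y(T)\le(G_1-G_2)^+$, Gronwall's lemma concludes the proof.
\end{proof}

\begin{cor}\label{cor-hjb}
Assume \eqref{I}. For bounded data, \eqref{hjb} has exactly one bounded solution. It is nondecreasing with respect to $(F,G)$, and $\|u\|_\infty\le\|G\|_\infty+T\|F\|_\infty$. If the data $(F_n,G_n)$ are uniformly bounded, $F_n\rightharpoonup F$ weakly-$*$ and $G_n\to G$ a.e., then $u_n\to u$ and $Du_n\to Du$ uniformly on compact subsets of $[0,T)\times\Omega$.
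\end{cor}

\begin{proof}
Consider two bounded solutions with ordered data. After adding $c(1+T-t)$ to both, the solutions and the data are nonnegative. Lemma \ref{lem-comp}, with $\lambda\to0$, shows that the solutions are ordered. The bound follows by comparison with functions of $t$ alone. Existence and convergence follow from (L1), (L2) and uniqueness.
\end{proof}

\subsection{Necessity of the invariance condition}

\begin{prop}\label{prop-nec}
If $0$ is the only bounded solution of \eqref{hjb} with zero data, then \eqref{I} holds.
\end{prop}

\begin{proof}
Fix $j\ge1$ and put $M=4^j$. Take $\xi_n\in C_c^\infty(\Omega_n)$ with $0\le\xi_n\le1$ and $\xi_n=1$ in $\Omega_{n-1}$. The Dirichlet problem
\[
Pz_n+H(Dz_n)=0\ \text{ in }(0,T)\times\Omega_n,\qquad z_n=-M\ \text{ on }(0,T)\times\partial\Omega_n,\qquad z_n(T)=-M(1-\xi_n)
\]
has a solution which is continuous on $[0,T]\times\overline\Omega_n$ and satisfies $-M\le z_n\le0$ (see \cite{BMP,LSU}). By (L2) and the hypothesis, $z_n\to0$. By (L1) the convergence is locally uniform, up to $t=T$. Choose $n_j>j+1$ such that $z_{n_j}\ge-1$ in $[0,T]\times\Omega_j$.

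Let $\chi$ be a smooth convex function, constant on $(-\infty,1-M]$, with $\chi(r)=r$ for $r\ge2-M$. Then $0\le\chi'\le1$. The function $y_j=\chi(z_{n_j})$ is constant near $[0,T]\times\partial\Omega_{n_j}$. Extended by this constant, it belongs to $\cW([0,T])$. We have $y_j\le0$ everywhere, and $y_j\le-4^j/2$ outside $[0,T]\times\Omega_{n_j}$. As $H$ is convex and $H(0)=0$,
\[
Py_j+H(Dy_j)\le\chi'(z_{n_j})\big(Pz_{n_j}+H(Dz_{n_j})\big)=0 .
\]
Set $V=-\sum_{j\ge1}2^{-j}y_j$. For $j>i$, the function $y_j$ is a solution in $(0,T)\times\Omega_{i+1}$ with zero data and $|y_j|\le1$. So (L1) gives bounds on $[0,T]\times\overline\Omega_i$ which are uniform in $j$, and $V\in\cW([0,T])$. Convexity gives $P(-V)+H(-DV)\le0$. Finally, $V\ge0$, and $V\ge2^{j-1}$ outside $[0,T]\times\Omega_{n_j}$.
\end{proof}

\section{The Fokker--Planck equation}\label{sec-fp}

By Lemma \ref{lem-test} in the Appendix, identity \eqref{fp} holds between any two times $\tau<t$ in $[s,T)$, for every $\phi\in\cW([\tau,t])$ with compact support in $[\tau,t]\times\Omega$. We use this without further mention. We write $\cL=\cL_\beta$ when the drift is clear, and recall that
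\[
\cL(vw)=v\cL w+w\cL v+2aDv\cdot Dw,\qquad\cL\chi(v)=\chi'(v)\cL v+\chi''(v)|Dv|_a^2 .
\]
The definition of $L$ and condition \eqref{I} give, for every drift $\beta$,
\begin{equation}\label{LV}
\cL_\beta V\le\beta\cdot DV-H(-DV)\le L(\beta).
\end{equation}
This inequality is the reason why only controls of finite cost matter. In this section and the next, $\chi$ is a fixed smooth convex function with $\chi=0$ on $(-\infty,0]$ and $\chi'=1$ on $[1,\infty)$, and $\omega(e)=e+\sqrt e$.

\subsection{Flows of finite action}

\begin{lem}\label{lem-dual}
Let $(m,\beta)$ be a flow of finite action and let $s\le\tau<t<T$. Let $\eta,z\in\cW([\tau,t])$, where $\eta$ has compact support, $0\le\eta\le1$ and $|z|\le1$. Suppose that $\cL_Bz=0$ on the support of $\eta$, for some bounded field $B$. Put
\[
e=\int_\tau^t\!\!\into\Big(|\cL_\beta(\eta^2)|+|D\eta|_a^2+\eta^2|\beta-B|_{a^{-1}}^2\Big)m .
\]
Then $\big|\into(\eta^2zm)(t)-\into(\eta^2zm)(\tau)\big|\le C\omega(e)$, where $C$ depends only on $\into m(s)$.
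\end{lem}

\begin{proof}
Let $X=\int_\tau^t\!\into\eta^2|Dz|_a^2\,m<\infty$. We have
\begin{align*}
\cL(\eta^2z^2)&=2\eta^2|Dz|_a^2+2\eta^2z(\beta-B)\cdot Dz+z^2\cL(\eta^2)+8\eta z\,aD\eta\cdot Dz,\\
\cL(\eta^2z)&=\eta^2(\beta-B)\cdot Dz+z\cL(\eta^2)+4\eta\,aD\eta\cdot Dz .
\end{align*}
Testing with $\eta^2z^2$ gives $2X\le\into m(s)+e+10\sqrt{eX}$, so $X\le C(1+e)$. Testing with $\eta^2z$ bounds the quantity in the statement by $e+5\sqrt{eX}$.
\end{proof}

Take $\eta=\xi\in C_c^\infty(\Omega)$ with $0\le\xi\le1$, $B=\tilde b$, and $z(r)=S_{t-r}\varphi$. Here $S$ is the semigroup of (L3) for $K=\operatorname{supp}\xi$, and $\varphi\in C_c^\infty(\R^N)$ with $|\varphi|\le1$. Using \eqref{growth} and taking the supremum over $\varphi$, we obtain
\begin{equation}\label{short}
\big\|\xi^2m(t)-S_{t-\tau}(\xi^2m(\tau))\big\|_{L^1}\le C_\xi\,\omega\Big(t-\tau+\int_\tau^t\!\!\into L(\beta)m\Big).
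\end{equation}
For $R>0$ we define the cut-off function $\eta_R=(1-V/R)_+^3$. It is supported in $[0,T]\times K_R$ for some compact $K_R\subset\Omega$, and $\eta_R\uparrow1$ as $R\to\infty$.

\begin{prop}\label{prop-flow}
Assume \eqref{I}, and let $(m,\beta)$ be a flow on $[s,T)$ of finite action $\cA$.
\begin{itemize}
\item[(a)] The mass is constant and, for all $t\in[s,T)$,
\begin{equation}\label{tight}
\int_{\Omega\setminus K_R}m(t)\le\into(1-\eta_R(s))m(s)+\frac{3\cA}R .
\end{equation}
\item[(b)] The density $m$ extends to an element of $C([s,T];L^1(\Omega))$.
\item[(c)] For $t<T$, we have $\int_s^t\!\into\big(|\cL(\eta_R^2)|+|D\eta_R|_a^2\big)m\to0$ as $R\to\infty$.
\item[(d)] Let $t<T$, and let $v\in\cW([s,t])$ be bounded, with $(\cL v)^-m\in L^1((s,t)\times\Omega)$. Then $(\cL v)m$ is integrable and \eqref{fp} holds with $\phi=v$.
\end{itemize}
\end{prop}

\begin{proof}
(a) Both $\eta_R$ and $\eta_R^2$ are convex nonincreasing functions of $V$. So \eqref{LV} gives
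\begin{equation}\label{eta}
\cL\eta_R\ge-3L(\beta)/R,\qquad\cL(\eta_R^2)\ge-6L(\beta)/R .
\end{equation}
Hence $\into\eta_R(t)m(t)\ge\into\eta_R(s)m(s)-3\cA/R$. Letting $R\to\infty$ gives $\into m(t)\ge\into m(s)$. The opposite inequality is part of the definition of a flow, and \eqref{tight} follows.

(b) Fix $\xi$, $t_0\in[s,T]$ and $\eps>0$. Take $\tau=s$ if $t_0=s$, and take $\tau<t_0$ close to $t_0$ otherwise. By \eqref{short}, for all $t\in[s,T)$ near $t_0$, the function $\xi^2m(t)$ is within $\eps$ of $S_{t-\tau}(\xi^2m(\tau))$, which is continuous in $t$. So the oscillation of $\xi^2m$ at $t_0$ is zero. Together with \eqref{tight}, this proves (b).

(c) By \eqref{fp} and (a), the integrals of $(\cL\eta_R)m$ and $\cL(\eta_R^2)m$ over $(s,t)\times\Omega$ tend to zero. By \eqref{eta}, so do the integrals of their negative parts. Hence both functions tend to zero in $L^1$. It remains to note that $2|D\eta_R|_a^2=\cL(\eta_R^2)-2\eta_R\cL\eta_R$.

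(d) Since the mass is constant, we may assume that $v\ge2$. For $\lambda>0$, the function $\chi(v-\lambda V)$ has compact support, and by \eqref{LV}
\[
\cL\chi(v-\lambda V)\ge\chi'(v-\lambda V)\big(\cL v-\lambda L(\beta)\big).
\]
We use it in \eqref{fp} and let $\lambda\to0$. As $\chi(v)-v$ is constant, Fatou's lemma gives
\[
\into v(t)m(t)-\into v(s)m(s)\ge\int_s^t\!\!\into(\cL v)m .
\]
Thus $(\cL v)m$ is integrable. We may now apply the same inequality to $-v$.
\end{proof}

\begin{cor}\label{cor-ver}
Assume \eqref{I}. Let $u$ be the bounded solution of \eqref{hjb} with bounded data, and let $(\mu,\alpha)$ be a flow on $[s,T)$ of finite action. Then
\begin{equation}\label{ver}
\into u(s)\mu(s)+\int_s^T\!\!\into\cR(\alpha,Du)\mu=\cA(\mu,\alpha)+\int_s^T\!\!\into F\mu+\into G\mu(T).
\end{equation}
\end{cor}

\begin{proof}
We have $\cL_\alpha u=\cR(\alpha,Du)-L(\alpha)-F$ a.e.\ in $\{\mu>0\}$. Apply Proposition \ref{prop-flow}(d) and let $t\to T$, using Proposition \ref{prop-flow}(b).
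\end{proof}

\subsection{Uniqueness of solutions}

\begin{prop}\label{prop-uniq}
Assume \eqref{I}. If $(m,\beta)$ and $(m',\beta)$ are flows of finite action with $m(s)=m'(s)$, then $m=m'$.
\end{prop}

\begin{proof}
Fix $t\in(s,T)$, $R>0$, and $\varphi\in C_c^\infty(\Omega)$ with $|\varphi|\le1$. Let $\tilde a$ be as in (L3) for $K_R$. Let $B_k=\beta$ where $x\in K_R$ and $|\beta|\le k$, and $B_k=0$ elsewhere. The linear problem
\[
\partial_rz+\tr(\tilde aD^2z)+B_k\cdot Dz=0\ \text{ in }(s,t)\times\R^N,\qquad z(t)=\varphi,
\]
has a solution in $W^{2,1}_q$ for every $q\in(1,\infty)$, and $|z|\le1$ \cite[Chapter IV]{LSU}. Apply Lemma \ref{lem-dual} to $m$ and to $m'$, with $\eta=\eta_R$ and $\tau=s$. The terms at time $s$ are equal, so
\[
\Big|\into\eta_R^2(t)\,\varphi\,(m(t)-m'(t))\Big|\le C\omega(e)+C\omega(e'),
\]
where $C$ is independent of $k$ and $R$. By \eqref{growth}, the contributions of $\beta-B_k$ to $e$ and $e'$ vanish as $k\to\infty$. The remaining contributions vanish as $R\to\infty$, by Proposition \ref{prop-flow}(c). Hence $m(t)=m'(t)$.
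\end{proof}

\subsection{Existence and stability of solutions}\label{sub-ex}
We recall the classical construction of a flow (see \cite[Chapter 6]{BKRS}), which does not use \eqref{I}. Let $\beta$ be bounded on compact subsets of $[s,T)\times\Omega$, and let $0\le\rho\in L^1(\Omega)$. Let $\mu^j$ solve the Fokker--Planck equation in $(s,T)\times\Omega_j$, with zero lateral values and $\mu^j(s)=\min(\rho,j)$. Since mass can only leave $\Omega_j$,
\begin{equation}\label{dir}
\int_{\Omega_j}w(t)\mu^j(t)-\int_{\Omega_j}w(s)\mu^j(s)\le\int_s^t\!\!\int_{\Omega_j}(\cL_\beta w)\mu^j\qquad\text{for }0\le w\in\cW([s,t]).
\end{equation}
By the maximum principle $\mu^j$ increases with $j$. Its limit $\mu$ defines a flow $(\mu,\beta)$ with $\mu(s)=\rho$.

\begin{prop}\label{prop-opt}
Assume \eqref{I}. Let $u$ be the bounded solution of \eqref{hjb} with bounded data, and let $\beta=-H_p(Du)$. There is exactly one flow $(m,\beta)$ from $m_0$. Moreover $m\in\cK$, and the action is bounded in terms of $T$, $\|F\|_\infty$ and $\|G\|_\infty$.
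\end{prop}

\begin{proof}
Existence follows from (L1) and the construction above. Let $(m,\beta)$ be any flow from $m_0$. Put $v=\|u\|_\infty+2-u-\lambda V$ with $0<\lambda\le\frac12$. Since $\cL u=-L(\beta)-F$, inequality \eqref{LV} gives $\cL\chi(v)\ge\frac12\chi'(v)L(\beta)-\|F\|_\infty$. Testing with $\chi(v)$, we get
\[
\frac12\int_0^t\!\!\into\chi'(v)L(\beta)m\le2\|u\|_\infty+2+T\|F\|_\infty .
\]
Letting $\lambda\to0$ and $t\to T$ bounds the action. Propositions \ref{prop-flow} and \ref{prop-uniq} give the rest.
\end{proof}

\begin{rem}\label{rem-PR}
In \cite{PR} the density is required to satisfy the weak formulation against all bounded $\phi$ with $\cL\phi\in L^\infty$ and $\phi(T)=0$. Our density does so, by (L1) and Proposition \ref{prop-flow}(b),(d). Conversely, a solution in the sense of \cite{PR} is a flow, as one sees by testing with smooth compactly supported functions and with functions of $t$ alone.
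\end{rem}

\begin{prop}\label{prop-comp}
Assume \eqref{I}. Let $(m_n,\beta_n)$ be flows from $m_0$ with bounded actions, and suppose that $\beta_n\to\beta$ a.e. Then there is a flow $(m,\beta)$ from $m_0$ such that $\cA(m,\beta)\le\liminf\cA(m_n,\beta_n)$,
\[
m_n\to m\ \text{ in }L^1(Q_T),\qquad m_n(t)\rightharpoonup m(t)\ \text{ weakly in }L^1(\Omega)\ \text{ for every }t\in[0,T].
\]
Moreover, $\into\varphi\,m_n(t)\to\into\varphi\,m(t)$ uniformly in $t$, for every $\varphi\in C_c(\Omega)$.
\end{prop}

\begin{proof}
By Proposition \ref{prop-uniq} it is enough to argue along subsequences. Let $\cA^*$ be a bound for the actions.

\step{Step 1: weak compactness.} Fix $t\in(0,T]$, $M>0$, and sets $E_n$ with $|E_n|\to0$. Let $v_n$ be the bounded solution in $(0,t)\times\Omega$ with $F=0$ and $v_n(t)=-M\mathbf 1_{E_n}$. By Corollary \ref{cor-hjb}, $v_n(0)\to0$ pointwise and boundedly. By \eqref{ver} on $[0,t]$,
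\[
M\int_{E_n}m_n(t)\le\cA^*-\into v_n(0)m_0 .
\]
Since $M$ is arbitrary, $\int_{E_n}m_n(t)\to0$. This applies to every subsequence, so $(m_n(t))$ is equi-integrable. It is tight by \eqref{tight}, hence relatively weakly compact in $L^1(\Omega)$.

For $\varphi\in C_c^\infty(\Omega)$, the functions $t\mapsto\into\varphi\,m_n(t)$ are uniformly $\frac12$-H\"older on $[0,T]$, by \eqref{fp} and \eqref{growth}. So along a subsequence they converge uniformly for all such $\varphi$. Therefore $m_n(t)$ converges weakly in $L^1(\Omega)$ to some $m(t)\in\cP$, for every $t$.

\step{Step 2: strong compactness.} Integrating \eqref{short} in time, we find for small $h>0$
\[
\int_h^T\big\|\xi^2m_n(t)-S_h(\xi^2m_n(t-h))\big\|_{L^1}\,dt\le C\sqrt h ,
\]
with $C$ independent of $n$ and $h$. For fixed $h$ and $t$, the sequence $S_h(\xi^2m_n(t-h))$ converges strongly in $L^1$, by Step 1 and the properties of the kernel. Hence $\xi^2m_n$ is a Cauchy sequence in $L^1(Q_T)$. By \eqref{tight}, $m_n\to m$ in $L^1(Q_T)$, and we may assume that the convergence also holds a.e.

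\step{Step 3: conclusion.} The functions $m_n|\beta_n|^2$ are bounded in $L^1_\loc$, so $m_n\beta_n\to m\beta$ in $L^1_\loc$ by Vitali's theorem. Thus $(m,\beta)$ is a flow. The bound on its action follows from Fatou's lemma, since $L$ is lower semicontinuous. As $t\mapsto\into\varphi\,m(t)$ is continuous on $[0,T]$, the limit $m(T)$ of Step 1 agrees with the extension given by Proposition \ref{prop-flow}(b).
\end{proof}

\section{The mean field game system}\label{sec-mfg}

\subsection{Costs independent of the density}

\begin{proof}[Proof of Theorem \ref{teo1}]
Statement (i) implies (iii) by Corollary \ref{cor-hjb} and Proposition \ref{prop-opt}, and it implies (iv) by Proposition \ref{prop-flow}. Statement (iii) implies (ii), because every bounded solution $u$ admits a flow with drift $-H_p(Du)$, by Section \ref{sub-ex}. Proposition \ref{prop-nec} shows that (ii) implies (i).

It remains to deduce (ii) from (iv). Let $u$ and $v$ be bounded solutions with zero data. Fix $s\in[0,T)$ and $\rho\in\cP$. Let $\mu^j\uparrow\mu$ be as in Section \ref{sub-ex}, with $\beta=-H_p(Du)$. We have $\cL u=-L(\beta)$. So \eqref{dir} with $w=u+\|u\|_\infty$ gives $\cA(\mu,\beta)\le2\|u\|_\infty$. By (iv), $\mu\in C([s,T];\cP)$.

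Next, $\cL(u-v)=-\cR(\beta,Dv)\le0$. Apply \eqref{dir} with $w=u-v+\|u-v\|_\infty$ and let $j\to\infty$. Since the mass is constant,
\[
\into(u-v)(t)\,\mu(t)\le\into(u-v)(s)\,\rho .
\]
The left side tends to $0$ as $t\to T$. As $s$ and $\rho$ are arbitrary, $u\ge v$. By symmetry $u=v$, and we may take $v=0$.
\end{proof}

The following stability result needs no gradient bound near $t=T$.

\begin{prop}\label{prop-stab}
Assume \eqref{I}. Let $(u_n,m_n)$ and $(u,m)$ be the bounded solutions with costs $(F_n,G_n)$ and $(F,G)$. If the costs are uniformly bounded, $F_n\rightharpoonup F$ weakly-$*$ and $G_n\to G$ a.e., then $m_n\to m$ in $C([0,T];L^1(\Omega))$.
\end{prop}

\begin{proof}
By Corollary \ref{cor-hjb}, $\beta_n=-H_p(Du_n)$ converges a.e.\ to $\beta=-H_p(Du)$. So Proposition \ref{prop-comp} applies, and its limit is $m$ by Proposition \ref{prop-opt}. By \eqref{ver}, for $t<T$,
\[
\int_t^T\!\!\into L(\beta_n)m_n=\into u_n(t)m_n(t)-\int_t^T\!\!\into F_nm_n-\into G_nm_n(T).
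\]
By \eqref{W} and the strong convergence of $m_n$ in $L^1(Q_T)$, the right side converges to the same expression for $(u,m)$. That expression equals $\int_t^T\!\into L(\beta)m$. Monotone functions which converge pointwise on $[0,T]$ to a continuous function converge uniformly. Hence the right side of \eqref{short} for $m_n$ tends to $0$ as $t-\tau\to0$, uniformly in $n$.

Fix $h>0$ and use \eqref{short} for $m_n$ and for $m$, with $\tau=(t-h)^+$. Since $m_n(0)=m(0)$,
\[
\sup_t\|\xi^2(m_n-m)(t)\|_{L^1}\le\sup_\tau\big\|S_h\big(\xi^2(m_n-m)(\tau)\big)\big\|_{L^1}+o(1),
\]
where $o(1)\to0$ as $h\to0$, uniformly in $n$. For fixed $h$, the first term on the right tends to $0$ by the last assertion of Proposition \ref{prop-comp}. We conclude by \eqref{tight}.
\end{proof}

\subsection{Existence of solutions}

\begin{proof}[Proof of Theorem \ref{teo2}, existence]
\step{Step 1: the case $g=0$.} To $\mu\in\cK$ associate the density of the bounded solution with costs $(F[\mu],G_0[\mu(T)])$. By (F), (G) and Proposition \ref{prop-stab}, this map of the closed convex set $\cK$ into itself is continuous and has relatively compact range. Schauder's theorem gives a fixed point.

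\step{Step 2: the general case.} Let $R_n$ denote extension by zero outside $\Omega$, followed by convolution with an even mollifier of radius $1/n$ and restriction to $\Omega$. This operator is symmetric. The final cost $G_0[\rho]+R_n\,g(\cdot,R_n\rho)$ satisfies the assumptions of Step 1. Let $(u_n,m_n)$ be a corresponding solution. Denote its costs by $(F_n,G_n)$ and its drift by $\beta_n$, and put
\[
\rho_n=m_n(T),\qquad r_n=R_n\rho_n,\qquad\gamma_n=g(\cdot,r_n).
\]
The costs and the actions are bounded. Along a subsequence, $F_n$ converges weakly-$*$, $G_0[\rho_n]$ converges a.e., and, by (L1), $\beta_n$ converges a.e.\ to some $\beta$. Let $(m,\beta)$ be the flow given by Proposition \ref{prop-comp}, and let $\rho=m(T)$.

Apply \eqref{ver} for $u_n$ to the flows $(m_n,\beta_n)$ and $(m,\beta)$, and subtract. This gives
\[
\into G_n(\rho_n-\rho)\le\cA(m,\beta)-\cA(m_n,\beta_n)+\intq F_n(m-m_n).
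\]
The upper limit of the right side is at most $0$. By \eqref{W}, $\into G_0[\rho_n](\rho_n-\rho)\to0$. Since $R_n\rho\to\rho$ in $L^1$ and
\[
\into\gamma_n(r_n-\rho)=\into(R_n\gamma_n)(\rho_n-\rho)+\into\gamma_n(R_n\rho-\rho),
\]
we obtain $\limsup\into\gamma_n(r_n-\rho)\le0$. Also $r_n\rightharpoonup\rho$ weakly in $L^1$, by \eqref{W} and the symmetry of $R_n$. Lemma \ref{lem-minty} shows that, along a subsequence, $\gamma_n\to g(\cdot,\rho)$ a.e. Hence $R_n\gamma_n\to g(\cdot,\rho)$ in $L^1_\loc$, and we may assume that $G_n$ converges a.e.

By Proposition \ref{prop-stab}, $m_n\to m$ in $\cK$, and $m$ is the density of the bounded solution with the limit costs. By the continuity of $F$ and $G_0$, these costs are $F[m]$ and $G[m(T)]$.
\end{proof}

\subsection{Uniqueness of solutions}

\begin{proof}[Proof of Theorem \ref{teo2}, uniqueness]
We follow the argument of Lasry and Lions. Let $(u,m)$ and $(u',m')$ be two solutions, with drifts $\beta,\beta'$ and costs $(F,G)$, $(F',G')$. Both flows have finite action, by Proposition \ref{prop-opt}. Applying \eqref{ver} for $u$ and for $u'$ to both flows, we get
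\begin{multline}\label{LLid}
\intq\big[\cR(\beta',Du)m'+\cR(\beta,Du')m\big]\\
+\intq(F-F')(m-m')+\into(G-G')(m(T)-m'(T))\le0 .
\end{multline}
All terms are nonnegative. Hence $\cR(\beta',Du)=0$, that is $\beta'=\beta$, a.e.\ in $\{m'>0\}$. So $(m',\beta)$ is a flow of finite action, and $m'=m$ by Proposition \ref{prop-uniq}. The costs then coincide, and $u=u'$ by Corollary \ref{cor-hjb}.
\end{proof}

\section{Unbounded local couplings}\label{sec-unb}

In this section \eqref{I} and (E) are in force. We shall use the following elementary consequence of monotonicity. If $h\ge0$ is nondecreasing and $r,r'\ge0$, then
\begin{equation}\label{mono}
h(r)(r'-r)\le h(r')\,r' .
\end{equation}

\subsection{Existence of an equilibrium}

\begin{proof}[Proof of Theorem \ref{teo3}(i)]
Let $(u_n,m_n)$ be the solution given by Theorem \ref{teo2} for the couplings $\min(f,n)$ and $\min(g,n)$. Denote its costs by $(F_n,G_n)$ and its drift by $\beta_n$, and put $\rho_n=m_n(T)$. We have $u_n\ge0$. Subsequences will not be relabelled.

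\step{Step 1: estimates.} Let $X_n=\intq F_nm_n+\into G_n\rho_n$, which is finite. By \eqref{mono}, $F_n\bar m\le\frac12F_nm_n+f(2\bar m)\bar m$, and similarly for $G_n$. So \eqref{ver} and (E) give, for all $s\in[0,T)$,
\begin{equation}\label{est0}
\into u_n(s)\bar m(s)+\int_s^T\!\!\into\cR(\bar\beta,Du_n)\bar m\le\cA(\bar m,\bar\beta)+\intq F_n\bar m+\into G_n\bar m(T)\le C+\tfrac12X_n .
\end{equation}
On the other hand, $\cA(m_n,\beta_n)+X_n=\into u_n(0)m_0\le\into u_n(0)\bar m(0)$. Therefore
\begin{equation}\label{est1}
\cA(m_n,\beta_n)+X_n\le C .
\end{equation}
For every $M>0$ we have $F_n\le f(M)+F_nm_n/M$. So $F_n$ is locally equi-integrable, and so is $G_n$ for the same reason. By \eqref{est0}, $u_n$ is bounded in $L^\infty(0,T;L^1_\loc)$ and $\cR(\bar\beta,Du_n)$ is bounded in $L^1_\loc$.

Next we derive a gradient bound of Boccardo--Gallou\"et type \cite{BDGO}. Let $\sigma=1/(N+1)$ and $\Psi(r)=\int_0^r(1-(1+\tau)^{-\sigma})\,d\tau$. Then
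\[
\cL_{\bar\beta}\Psi(u_n)\ge\sigma(1+u_n)^{-1-\sigma}|Du_n|_a^2-L(\bar\beta)-F_n .
\]
Proposition \ref{prop-flow}(d), together with $0\le\Psi(r)\le r$ and \eqref{est0}, yields
\begin{equation}\label{est2}
\intq\frac{|Du_n|_a^2}{(1+u_n)^{1+\sigma}}\,\bar m\le C .
\end{equation}
Thus $(1+u_n)^{(1-\sigma)/2}$ is bounded in $L^\infty(0,T;L^2_\loc)\cap L^2(0,T;H^1_\loc)$, hence in $L^{2(N+2)/N}_\loc$. This means that $u_n$ is bounded in $L^{1+\sigma}_\loc$. By \eqref{est2} and Young's inequality, $Du_n$ is bounded in $L^1_\loc$. So is $H(Du_n)$, because locally
\[
-C|Du_n|\le H(Du_n)\le\cR(\bar\beta,Du_n)+|\bar\beta||Du_n| .
\]
We can now apply (L3) to $\xi u_n$, for each $\xi\in C_c^\infty(\Omega)$. We obtain $u\ge0$ such that $u_n\to u$ and $Du_n\to Du$, in $L^1_\loc$ and a.e. By Fatou's lemma $H(Du)\in L^1_\loc$, and \eqref{est2} holds for $u$.

\step{Step 2: convergence of the costs.} We have $\beta_n\to\beta=-H_p(Du)$ a.e. Let $(m,\beta)$ be the flow given by Proposition \ref{prop-comp}, and let $\rho=m(T)$. We may assume that $m_n\to m$ a.e. Then $F_n\to F:=f(m)$ a.e.\ and in $L^1_\loc$, and $\intq Fm<\infty$ by \eqref{est1}. For every flow $(\mu,\alpha)$ from $m_0$ of finite action, \eqref{ver} gives
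\begin{equation}\label{vi}
\cA(m_n,\beta_n)+\intq\cR(\alpha,Du_n)\mu=\cA(\mu,\alpha)+\intq F_n(\mu-m_n)+\into G_n(\mu(T)-\rho_n).
\end{equation}
Take $(\mu,\alpha)=(m,\beta)$. The functions $F_n(m-m_n)$ tend to $0$ a.e., and by \eqref{mono} they lie below the integrable function $Fm$. Fatou's lemma and the lower semicontinuity of the action give $\limsup\into G_n(\rho_n-\rho)\le0$. By Lemma \ref{lem-minty}, $G_n\to G:=g(\rho)$ a.e., hence in $L^1_\loc$, and $\into G\rho<\infty$. So $(m,\beta)$ has finite energy.

\step{Step 3: the Hamilton--Jacobi--Bellman equation.} For $0\le\phi\in C_c^\infty((0,T]\times\Omega)$, write
\[
\langle v,\phi\rangle=\intq\big(v\,\partial_t\phi+aDv\cdot D\phi+\phi\,\tilde b\cdot Dv\big).
\]
Since locally $H(Du_n)\ge-C|Du_n|$, Fatou's lemma gives the subsolution inequality
\begin{equation}\label{sub}
\langle u,\phi\rangle+\intq H(Du)\phi\le\intq F\phi+\into G\phi(T).
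\end{equation}
For the opposite inequality we use a change of unknown in the spirit of \cite{BMP}. Fix $j$, and choose $\gamma>0$ such that $\gamma|p|_a^2-H(p)$ is bounded from below for $x\in\Omega_j$. Let $\psi(r)=(1-e^{-\gamma r})/\gamma$. Then
\[
P\psi(u_n)=\psi'(u_n)\big(F_n-H(Du_n)+\gamma|Du_n|_a^2\big)\ge-C\qquad\text{in }(0,T)\times\Omega_j .
\]
For $\phi$ supported in $(0,T]\times\Omega_j$, Fatou's lemma now gives
\begin{equation}\label{super}
\langle\psi(u),\phi\rangle\ge\intq h\phi+\into\psi(G)\phi(T),\qquad h:=\psi'(u)\big(F-H(Du)+\gamma|Du|_a^2\big).
\end{equation}
By \eqref{est2}, $h\in L^1_\loc$ and $D\psi(u)\in L^2_\loc$. Let $T_k$ be smooth, concave and nondecreasing, equal to the identity on $[0,k]$ and constant on $[k+1,\infty)$. We apply Lemma \ref{lem-chain} to $v=\psi(u)$, with $\Theta=T_k\circ\psi^{-1}$. Since $\Theta'\psi'=T_k'$ and $\Theta''\psi'^2-\gamma\Theta'\psi'=T_k''$, we obtain
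\[
PT_k(u)\ge T_k'(u)(F-H(Du))-T_k''(u)|Du|_a^2\ge T_k'(u)(F-H(Du))
\]
in distributions in $(0,T)\times\Omega_j$. Let $k\to\infty$. As $j$ is arbitrary, this and \eqref{sub} show that $Pu+H(Du)=F$ in $Q_T$.

It remains to identify the final value. For $\xi\in C_c^\infty(\Omega)$, the equation shows that $t\mapsto\into\xi u(t)$ is absolutely continuous up to $t=T$. Since $u\ge0$, the limits at $T$ define a nonnegative measure $\nu$, and the weak formulation holds with final datum $\nu$. By \eqref{sub}, $\nu\le G$. So $\nu\in L^1_\loc(\Omega)$, and (L3) gives $u\in C([0,T];L^1_\loc(\Omega))$ with $u(T)=\nu$. Finally, take $\phi=\xi(x)(1-(T-t)/\eps)_+$ in \eqref{super}, with $\xi\ge0$, and let $\eps\to0$. This gives $\psi(\nu)\ge\psi(G)$ in $\Omega_j$. Hence $\nu=G$.

\step{Step 4: the equilibrium inequality.} Let $(\mu,\alpha)$ be a flow from $m_0$ of finite energy. By \eqref{mono},
\[
F_n(\mu-m_n)\le f(\mu)\mu,\qquad G_n(\mu(T)-\rho_n)\le g(\mu(T))\mu(T).
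\]
The same bounds hold for $F(\mu-m)$ and $G(\mu(T)-\rho)$, so $J(\mu,\alpha)<\infty$. By Fatou's lemma, $\limsup\intq F_n(\mu-m_n)\le\intq F(\mu-m)$. For the final term, let $E_j=\{\sup_nG_n\le j\}$. These sets increase to $\Omega$, up to a null set. By \eqref{W},
\[
\limsup_n\into G_n(\mu(T)-\rho_n)\le\int_{E_j}G(\mu(T)-\rho)+\int_{\Omega\setminus E_j}g(\mu(T))\mu(T),
\]
and the right side tends to $\into G(\mu(T)-\rho)$ as $j\to\infty$. The left side of \eqref{vi} is lower semicontinuous, again by Fatou's lemma. Passing to the limit in \eqref{vi} gives \eqref{equil}.
\end{proof}

\subsection{Uniqueness}

\begin{proof}[Proof of Theorem \ref{teo3}(ii)]
Given two equilibria, use the flow of each in \eqref{equil} for the other. All terms are finite, by \eqref{mono}. Adding the two inequalities gives \eqref{LLid}. As before, $\beta=\beta'$ a.e.\ in $\{m'>0\}$, and $m=m'$ by Proposition \ref{prop-uniq}.
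\end{proof}

For (iii) we first show that, under \eqref{Q}, equation \eqref{hjb} has at most one nonnegative weak solution. No condition at the boundary is needed, and the data are only locally integrable.

\begin{prop}\label{prop-L1}
Assume \eqref{I} and \eqref{Q}. Let $F,G\ge0$ be locally integrable, and let $U_k$ be the bounded solution of \eqref{hjb} with data $\min(F,k)$ and $\min(G,k)$. If $u\ge0$ is a weak solution with data $(F,G)$, then $U_k\uparrow u$ a.e. Moreover, $DU_k\to Du$ in $L^1_\loc$.
\end{prop}

\begin{proof}
By \eqref{Q}, $Du\in L^2_\loc$. Lemma \ref{lem-comp}, with $U_k$ as subsolution and $u$ as supersolution, gives $U_k\le u$. So $U_k$ increases to some $U\le u$.

To prove that $u\le U$, we turn $u$ into a bounded subsolution. Let $\tilde H(p)=H(p)+b\cdot p$, and note that $\delta\le\Lambda$. For $\vartheta\in(0,\frac12)$ put
\[
\kappa=\frac{\vartheta\delta}{2\Lambda},\qquad 0<\eps\le\frac{\kappa\delta}2,\qquad q=e^{-\eps u}\in(0,1],\qquad w=(1-\vartheta)\frac{1-q}\eps .
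\]
By Lemma \ref{lem-chain},
\[
Pw-b\cdot Dw=(1-\vartheta)q\big(F-\tilde H(Du)+\eps|Du|_a^2\big).
\]
Write $Dw=(1-\vartheta-\kappa)q\,Du+\vartheta\,(\kappa q\,Du/\vartheta)$. The two weights $(1-\vartheta-\kappa)q$ and $\vartheta$ are nonnegative, their sum is at most $1$, and $\tilde H(0)=0$. Convexity and the upper bound in \eqref{Q} give
\[
\tilde H(Dw)\le(1-\vartheta-\kappa)q\,\tilde H(Du)+\vartheta\Lambda+\frac{\Lambda\kappa^2}\vartheta\,q\,|Du|_a^2 .
\]
Adding the last two formulas and using the lower bound in \eqref{Q}, we find
\[
Pw+H(Dw)\le F+(\kappa+\vartheta)\Lambda+q|Du|_a^2\Big(\eps-\kappa\delta+\frac{\Lambda\kappa^2}\vartheta\Big)\le F+2\vartheta\Lambda .
\]
Also $w(T)\le G$. So $\hat w=w-2\vartheta\Lambda(T-t)$ is a bounded subsolution with data $(F,G)$.

Apply Lemma \ref{lem-comp} to $\hat w$ and $U_k$. Its constants do not depend on $k$, so its right side tends to $0$ as $k\to\infty$. Letting $\lambda\to0$ afterwards, we get $\hat w\le U$. Now let $\eps\to0$ and then $\vartheta\to0$. This gives $u\le U$.

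Finally, test the equation of $U_k$ with $\xi^2$, where $0\le\xi\in C_c^\infty(\Omega)$. Since $U_k(0)\ge0$,
\[
\intq\xi^2H(DU_k)\le\intq\xi^2F+\into\xi^2G+C\intq\xi|DU_k| .
\]
By \eqref{Q}, $DU_k$ is bounded in $L^2_\loc$. Hence $PU_k$ is bounded in $L^1_\loc$, and (L3) gives the convergence of the gradients.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo3}(iii)]
Let $(u,m)$ be any finite energy solution, with drift $\beta$ and costs $(F,G)$. We claim that it is an equilibrium. Let $U_k$ be as in Proposition \ref{prop-L1}. Let $(\mu_k,\alpha_k)$ be the flow from $m_0$ with drift $\alpha_k=-H_p(DU_k)$, and let $J_k\le J$ be the cost functional with the truncated data. By \eqref{ver}, for every flow $(\mu,\alpha)$ from $m_0$ of finite energy,
\begin{equation}\label{last}
J_k(\mu_k,\alpha_k)+\intq\cR(\alpha,DU_k)\mu=J_k(\mu,\alpha)\le J(\mu,\alpha).
\end{equation}
The choice $(\mu,\alpha)=(m,\beta)$ shows that the actions of $(\mu_k,\alpha_k)$ are bounded. Along a subsequence, $DU_k\to Du$ a.e., so $\alpha_k\to\beta$ a.e. Proposition \ref{prop-comp} applies, and its limit is $m$ by Proposition \ref{prop-uniq}. Consequently, for each $j$,
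\[
\liminf_kJ_k(\mu_k,\alpha_k)\ge\liminf_kJ_j(\mu_k,\alpha_k)\ge J_j(m,\beta).
\]
Letting $j\to\infty$ and using Fatou's lemma in \eqref{last}, we obtain \eqref{equil}. This proves the claim.

By part (ii), any two finite energy solutions therefore have the same density, and so the same costs. By Proposition \ref{prop-L1} they have the same value function. Existence is part (i).
\end{proof}

\section{Appendix}

\begin{lem}\label{lem-chain}
Let $v\in L^1_\loc$ take values in an interval $I$, with $Dv\in L^2_\loc$, and let $h\in L^1_\loc$. Let $\Theta\in C^1(I)$ be piecewise $C^2$, with $\Theta'\ge0$ and with $\Theta'$ and $\Theta''$ bounded. If $Pv\ge h$ in distributions, then
\[
P\Theta(v)\ge\Theta'(v)h-\Theta''(v)|Dv|_a^2 .
\]
If $Pv=h$, equality holds.
\end{lem}

\begin{proof}
Denote mollification in $(t,x)$ by the subscript $\eps$. Away from the boundary of the cylinder we have, pointwise,
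\[
-\partial_tv_\eps-\dive(aDv)_\eps+(\tilde b\cdot Dv)_\eps\ge h_\eps .
\]
Multiply by $\Theta'(v_\eps)\phi$, where $\phi\ge0$ is a test function, and integrate by parts. We can pass to the limit because $v_\eps$ and $h_\eps$ converge in $L^1$, while $Dv_\eps$ and $(aDv)_\eps$ converge in $L^2$. The jumps of $\Theta''$ play no role, since $Dv=0$ a.e.\ on each level set of $v$.
\end{proof}

\begin{lem}\label{lem-test}
Let $(m,\beta)$ be a flow on $[s,T)$ and let $s\le\tau<t<T$. Then \eqref{fp} holds between the times $\tau$ and $t$ for every $\phi\in\cW([\tau,t])$ with compact support in $[\tau,t]\times\Omega$.
\end{lem}

\begin{proof}
Let $\phi_\eps=\phi*\zeta_\eps$, where $\zeta_\eps$ is a mollifier in $x$ alone. An integration by parts gives
\[
\big(A\phi_\eps-(A\phi)*\zeta_\eps\big)(x)=-\sum_{i,j}\int\partial_{y_i}\big[(a_{ij}(x)-a_{ij}(y))\zeta_\eps(x-y)\big]\big(\partial_j\phi(y)-\partial_j\phi(x)\big)\,dy .
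\]
This tends to $0$ uniformly, because $a$ is locally Lipschitz and $D\phi$ is uniformly continuous. Hence $P\phi_\eps\to P\phi$ boundedly and a.e., while $\phi_\eps\to\phi$ and $D\phi_\eps\to D\phi$ uniformly. Each $\phi_\eps$ is smooth in $x$ and Lipschitz in $t$, so it is admissible in \eqref{fp} after a mollification in time. We conclude by dominated convergence.
\end{proof}

The last lemma is a version of Minty's argument which needs no growth condition.

\begin{lem}\label{lem-minty}
Let $g(x,r)\ge0$ be measurable in $x$, and continuous and nondecreasing in $r$. Put $g_n=\min(g,n)$. Let $0\le r_n\rightharpoonup\rho$ weakly in $L^1(\Omega)$, and let $\gamma_n=g_n(\cdot,r_n)$. Assume that
\[
M:=\sup_n\into\gamma_nr_n<\infty,\qquad\limsup_n\into\gamma_n(r_n-\rho)\le0 .
\]
Then $\gamma_n\to g(\cdot,\rho)$ a.e.\ along a subsequence, and $\into g(\cdot,\rho)\rho<\infty$.
\end{lem}

\begin{proof}
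The function $\Gamma_j(r)=\int_0^rg_j$ is convex and Lipschitz, and $\Gamma_j(r_n)\le\gamma_nr_n$ for $n\ge j$. By weak lower semicontinuity, $\into\Gamma_j(\rho)\le M$. Letting $j\to\infty$, we deduce that
\[
(1-\theta)\into g(\theta\rho)\rho\le M\qquad\text{for all }\theta\in(0,1).
\]
By \eqref{mono}, $\gamma_n(\theta\rho-r_n)\le g(\theta\rho)\theta\rho$. The choice $\theta=\frac12$ gives $\into\gamma_n\rho\le4M$.

Let $E_j=\{g(\rho)\le j\}$; these sets increase to $\Omega$. Writing $r_n-\rho=(r_n-\theta\rho)-(1-\theta)\rho$, we get
\[
\int_{\Omega\setminus E_j}\gamma_n(r_n-\rho)\ge-\int_{\Omega\setminus E_j}g(\theta\rho)\rho-4M(1-\theta).
\]
Put $d_n=(\gamma_n-g_n(\rho))(r_n-\rho)\ge0$. On $E_j$ we have $g_n(\rho)=g(\rho)\le j$ for $n\ge j$, so $\int_{E_j}g_n(\rho)(r_n-\rho)\to0$. Hence, for $i\le j$,
\[
\limsup_n\int_{E_i}d_n\le\limsup_n\int_{E_j}\gamma_n(r_n-\rho)\le\int_{\Omega\setminus E_j}g(\theta\rho)\rho+4M(1-\theta).
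\]
Let $j\to\infty$ and then $\theta\to1$. We find that $d_n\to0$ in $L^1(E_i)$ for every $i$, and so a.e.\ along a subsequence.

Fix a point $x$ where $d_n\to0$, and let $\eps>0$. By the continuity of $g(x,\cdot)$ there is $\eps'>0$ such that, for large $n$, the inequality $|\gamma_n-g(\rho)|\ge\eps$ implies $|r_n-\rho|\ge\eps'$, and hence $d_n\ge\eps\eps'$. Therefore $\gamma_n(x)\to g(x,\rho(x))$. Fatou's lemma gives $\into g(\rho)\rho\le4M$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BP} P. Baras, M. Pierre, \emph{Probl\`emes paraboliques semi-lin\'eaires avec donn\'ees mesures}, Applicable Anal. 18 (1984).

\bibitem{BaP} G. Barles, A. Porretta, \emph{Uniqueness for unbounded solutions to stationary viscous Hamilton--Jacobi equations}, arXiv:math/0601635.

\bibitem{BDGO} L. Boccardo, A. Dall'Aglio, T. Gallou\"et, L. Orsina, \emph{Nonlinear parabolic equations with measure data}, J. Funct. Anal. 147 (1997).

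\bibitem{BMP} L. Boccardo, F. Murat, J.-P. Puel, \emph{Existence results for some quasilinear parabolic equations}, Nonlinear Anal. 13 (1989).

\bibitem{BKRS} V. I. Bogachev, N. V. Krylov, M. R\"ockner, S. V. Shaposhnikov, \emph{Fokker--Planck--Kolmogorov equations}, Amer. Math. Soc., 2015.

\bibitem{CGPT} P. Cardaliaguet, P. J. Graber, A. Porretta, D. Tonon, \emph{Second order mean field games with degenerate diffusion and local coupling}, NoDEA 22 (2015); arXiv:1407.7024.

\bibitem{DL} F. Da Lio, O. Ley, \emph{Uniqueness results for convex Hamilton--Jacobi equations under $p>1$ growth conditions on data}, arXiv:0810.1435.

\bibitem{GR} P. J. Graber, K. Rosengartner, \emph{Mean field games of controls with boundary conditions \& invariance constraints}, arXiv:2508.21642.

\bibitem{HMC} M. Huang, R. P. Malham\'e, P. E. Caines, \emph{Large population stochastic dynamic games: closed-loop McKean--Vlasov systems and the Nash certainty equivalence principle}, Commun. Inf. Syst. 6 (2006).

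\bibitem{Kh} R. Z. Khas'minskii, \emph{Ergodic properties of recurrent diffusion processes and stabilization of the solution to the Cauchy problem for parabolic equations}, Theory Probab. Appl. 5 (1960).

\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov, N. N. Ural'tseva, \emph{Linear and quasilinear equations of parabolic type}, Amer. Math. Soc., 1968.

\bibitem{LL} J.-M. Lasry, P.-L. Lions, \emph{Mean field games}, Jpn. J. Math. 2 (2007).

\bibitem{MP} L. Mari, L. F. Pessoa, \emph{Duality between Ahlfors--Liouville and Khas'minskii properties for nonlinear equations}, arXiv:1603.09113.

\bibitem{MV} L. Mari, D. Valtorta, \emph{On the equivalence of stochastic completeness, Liouville and Khas'minskii condition in linear and nonlinear setting}, arXiv:1106.1352.

\bibitem{P15} A. Porretta, \emph{Weak solutions to Fokker--Planck equations and mean field games}, Arch. Ration. Mech. Anal. 216 (2015).

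\bibitem{P17} A. Porretta, \emph{On the weak theory for mean field games systems}, Boll. Unione Mat. Ital. 10 (2017), 411--439.

\bibitem{PR} A. Porretta, M. Ricciardi, \emph{Mean field games under invariance conditions for the state space}, Comm. Partial Differential Equations 45 (2020); arXiv:1903.06491.

\bibitem{SS} S. V. Shaposhnikov, D. V. Shatilovich, \emph{Analysis of mean field games via Fokker--Planck--Kolmogorov equations: existence of equilibria}, arXiv:2508.15029.

\bibitem{Z} A. Zitridis, \emph{The master equation in a bounded domain under invariance conditions for the state space}, arXiv:2211.06514.

\end{thebibliography}

\end{document}
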